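\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\sbin}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{\bf Asymptotics of quantum $\fsl_n$ spin networks and ideal hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
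We prove a volume theorem for quantum spin networks of arbitrary rank. We color the edges of an ideal polyhedron by Weyl modules of $U_q(\fsl_n)$ at $q=e^{\pi\sqrt{-1}/N}$, with highest weights proportional to the exterior dihedral angles, and express the resulting invariant as a sum of products of quantum binomial coefficients. For every $n$, for infinitely many combinatorial types and for an open set of dihedral angles in each, we show that the invariant grows exponentially at the rate $\frac{n^3-n}{6}$ times the hyperbolic volume. This includes quantum $6j$-symbols of every rank. For $n=3$ we also treat all ideal tetrahedra, as well as the $6j$-symbol with six Steinberg colors, whose growth rate is four times the volume of the regular ideal octahedron.
\end{abstract}

\section{Introduction}

The quantum $6j$-symbols of $U_q(\fsl_2)$ detect hyperbolic volume. Costantino \cite{C} proved this for hyperideal tetrahedra. Chen--Murakami \cite{CM}, Belletti--Detcherry--Kalfagianni--Yang \cite{BDKY} and Belletti--Yang \cite{BY} treated increasingly general tetrahedra at the root of unity of the Chen--Yang conjecture \cite{CY}. These results are the basic cases of the volume conjectures for polyhedra \cite{CGV,KM,B}, and $6j$-symbols underlie recent progress for $3$-manifolds \cite{Sh,MWYY,MWY}.

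All of this concerns rank one. The volume conjectures for $U_q(\fsl_n)$ in \cite{K,CLZ} use symmetric powers of the vector representation, and predict the same volume as for $n=2$. The geometry of $SL_n(\mathbb C)$ is richer. Composing a hyperbolic holonomy with the irreducible representation $SL_2(\mathbb C)\to SL_n(\mathbb C)$ multiplies its volume by
$$L=\frac{n^3-n}{6},$$
and no representation has larger volume \cite{GTZ,BBI}. To our knowledge, no spin network of a quantum group of higher rank has been shown to grow at this rate.

\begin{question}\label{question}
Do the quantum $6j$-symbols and spin networks of $U_q(\fsl_n)$ detect the volume of the $SL_n(\mathbb C)$-structure of a hyperbolic polyhedron?
\end{question}

We give a positive answer in every rank. Let $N>n$ and $q=e^{\pi\sqrt{-1}/N}$. A \emph{coloring} of a planar graph $G$ assigns an integer $m_e\geqslant0$ to each edge, so that the colors at each vertex add up to $2N-2$. This is the discrete form of the condition that the exterior angles at an ideal vertex add up to $2\pi$. We put on the edge $e$ the Weyl module of highest weight $m_e\rho$, where $\rho$ is the half sum of the positive roots. There is then a distinguished invariant tensor at each vertex, and the renormalized evaluation of the network is a number $Z_{n,N}(G,m)$; see Definition \ref{defZ}.

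The polyhedra that we treat are the \emph{isosceles} ones (Definition \ref{iso}) and their small deformations. For instance, take any convex polygon made of triangles of the equilateral tiling of the plane. The convex hull of the vertices of these triangles and $\infty$ is isosceles. These examples have arbitrarily many vertices and arbitrarily large volume.

\begin{theorem}\label{main}
Let $n\geqslant2$, and let $Q_0$ be an isosceles ideal polyhedron with triangulated $1$-skeleton $G$. There is an $\epsilon>0$ with the following property. Let $Q$ be a convex ideal polyhedron that is $\epsilon$-close to $Q_0$, with dihedral angles $\theta_e$, and let $m^{(N)}$ be colorings of $G$ with
\begin{equation}\label{lim}
\lim_{N\to\infty}\frac{\pi m_e^{(N)}}{N}=\pi-\theta_e\quad\text{for every edge }e.
\end{equation}
Then
\begin{equation}\label{growth}
\lim_{N\to\infty}\frac{\pi}{N}\log\big|Z_{n,N}(G,m^{(N)})\big|=\frac{n^3-n}{6}\,\Vol(Q).
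\end{equation}
\end{theorem}

When $G$ is the tetrahedral graph, $Z_{n,N}(G,m)$ is a quantum $6j$-symbol of $U_q(\fsl_n)$. Write $v_3$ and $v_8$ for the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}\label{sixj}
\begin{enumerate}[(1)]
\item For every $n$, formula \eqref{growth} holds for an open set of ideal tetrahedra containing all those with dihedral angles $(\alpha,\alpha,\pi-2\alpha)$, $\frac\pi3\leqslant\alpha<\frac\pi2$.
\item For $n=3$, it holds for every ideal tetrahedron.
\item For $n=3$ and $N$ odd, let $S_N$ be the renormalized $6j$-symbol with six Steinberg colors defined in Section \ref{app}. Then
$$\lim_{N\to\infty}\frac{\pi}{N}\log|S_N|=4v_8.$$
\end{enumerate}
\end{theorem}

We also obtain a bound valid for all colorings, in the spirit of \cite{BDKY,B}.

\begin{theorem}\label{upper}
Let $G$ be a triangulation of the sphere, and let $f$ be the number of triangles not containing a given vertex. Then, uniformly over all colorings,
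$$\frac\pi N\log\big|Z_{n,N}(G,m)\big|\leqslant \frac{n^3-n}{6}\,f\,v_3+O\Big(\frac{\log N}{N}\Big).$$
The leading term is attained when $G$ comes from a convex polygon in the equilateral tiling.
\end{theorem}

The main tool is an exact formula, Theorem \ref{statesum}, which holds for every triangulation and every coloring. It writes $Z_{n,N}$ as a sum of products of quantum binomial coefficients, with $L$ factors for each triangle and no further powers of $q$. The factors mirror the subdivision of an ideal tetrahedron into $L$ pieces in \cite{FG,GTZ,DGG}. They come from a version for divided powers of the row insertion of \cite{NY}. We estimate the sum by its largest term, as in \cite{C}, and find that term with the concavity argument of Rivin \cite{R}.

\begin{remark}
Our root of unity is the one of \cite{C,CGV}, not the one of \cite{CY}, and we prove nothing about invariants of links or closed manifolds. We expect \eqref{growth} for every convex ideal polyhedron, but do not prove this. Section \ref{further} says what is missing.
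\end{remark}

\section{Preliminaries}

\subsection{Ideal polyhedra}\label{poly}

Let $Q$ be a convex ideal polyhedron in the upper half-space, with a vertex at $\infty$. Add diagonals to its faces to obtain a triangulation $G$ of $\partial Q$, coning the faces that contain $\infty$ from $\infty$. The added diagonals have dihedral angle $\pi$. The triangles not containing $\infty$ project to a Euclidean triangulation of a convex polygon $D$. The dihedral angle at an edge of $D$ is the sum of the one or two angles opposite to it. Two polyhedra with the same $G$ are \emph{$\epsilon$-close} if corresponding angles of these Euclidean triangles differ by less than $\epsilon$.

Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$. The ideal tetrahedron over a triangle with angles $\alpha,\beta,\pi-\alpha-\beta$ has volume
$$V(\alpha,\beta)=\Lambda(\alpha)+\Lambda(\beta)-\Lambda(\alpha+\beta),$$
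and $\Vol(Q)$ is the sum of these volumes. The function $V$ is concave on $\{\alpha,\beta\geqslant0,\ \alpha+\beta\leqslant\pi\}$ and strictly concave in the interior \cite{R}. Its maximum is $v_3$.

Let $T$ be a spanning tree of the $1$-skeleton of $D$. The edges not in $T$ are dual to a spanning tree of the dual graph, rooted at the outside of $D$. Thus each triangle $\Delta$ has one \emph{exit side} $e_3$, through which the dual tree leaves $\Delta$ towards the root. Its other two sides $e_1,e_2$ are its \emph{entry sides}. Every edge of $D$ not in $T$ is the exit side of exactly one triangle.

\begin{definition}\label{iso}
The polyhedron $Q$ is \emph{isosceles} if $T$ can be chosen so that, in every triangle, the exit side has the same length as the longer of the two entry sides.
\end{definition}

\begin{example}\label{lattice}
Cut the plane into horizontal strips, and tile it edge to edge by congruent isosceles triangles with horizontal bases and apex angle at most $\frac\pi3$. Every convex polygon $D$ made of tiles gives an isosceles polyhedron: let each tile exit through its right side.
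\end{example}

Colorings satisfying \eqref{lim} exist whenever all the triangles are acute, as they are near an isosceles polyhedron. Multiply the angles by $\frac{N-1}{\pi}$ and round them to integers, so that the sum in each triangle is unchanged and the sum at each vertex is rounded. This is possible by the integrality of flows in a bipartite graph. Then let $m_e$ be $N-1$ minus the resulting dihedral angle.

\subsection{Quantum binomial coefficients}

For $a\in\mathbb Z$ and $t\geqslant0$, let $\sbin at$ be the value at $q$ of the Laurent polynomial $\prod_{j=1}^t\frac{[a-j+1]}{[j]}$, where $[j]=\frac{q^j-q^{-j}}{q-q^{-1}}$. Let $\sbin at=0$ for $t<0$. For $s\in\mathbb Z$, denote by $\bar s\in\{0,\dots,N-1\}$ its residue modulo $N$.

\begin{lemma}\label{estimate}
Fix $C>0$, and suppose that $|s|,|t|\leqslant CN$ and $\sbin{s+t}{t}\neq0$. Then $\bar s+\bar t<N$, and
$$\log\left|\qbin{s+t}{t}\right|=\frac N\pi V\Big(\frac{\pi\bar s}{N},\frac{\pi\bar t}{N}\Big)+O(\log N)$$
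uniformly. If $s,t\geqslant0$ and $s+t<N$, then $\sbin{s+t}t>0$.
\end{lemma}

\begin{proof}
By the quantum Lucas theorem \cite[34.1.2]{L},
$$\qbin{s+t}{t}=\pm\binom{\lfloor (s+t)/N\rfloor}{\lfloor t/N\rfloor}\qbin{\overline{s+t}}{\bar t}.$$
The first factor is a bounded integer, and the second vanishes if $\bar s+\bar t\geqslant N$. For $0\leqslant k<N$ we have $\sum_{j=1}^k\log\big(2\sin\frac{\pi j}N\big)=-\frac N\pi\Lambda\big(\frac{\pi k}{N}\big)+O(\log N)$ uniformly \cite[Proposition 8.2]{GL}, which gives the estimate. The last statement holds because $[j]>0$ for $0<j<N$.
\end{proof}

\subsection{Weyl modules}

We work in the ribbon category of finite-dimensional weight modules over Lusztig's quantum group $U_q(\fsl_n)$, with divided powers $E_i^{(r)},F_i^{(r)}$ and the conventions of \cite{L}. If $\eta$ is a weight vector whose weight takes the value $h$ on the $i$-th simple coroot, then
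\begin{align}
F_i^{(r)}(\xi\otimes\eta)&=\sum_{a+b=r}q^{-a(h-b)}\,F_i^{(a)}\xi\otimes F_i^{(b)}\eta,\label{cop}\\
\xi\otimes F_i^{(r)}\eta&=\sum_{a+b=r}(-1)^aq^{-a(h-r+1)}\,F_i^{(b)}\big(F_i^{(a)}\xi\otimes\eta\big).\label{inv}
\end{align}
The first formula is the coproduct. The second follows by substituting \eqref{cop} into its right-hand side, since $\sum_a(-1)^aq^{a(c-1)}\sbin ca=0$ for $c\geqslant1$.

An \emph{array} is a family of integers $x=(x_{k,i})_{1\leqslant i\leqslant k\leqslant n-1}$, and $|x|$ is the sum of its entries. Put
$$F^x=\Big(F_1^{(x_{1,1})}\Big)\Big(F_2^{(x_{2,2})}F_1^{(x_{2,1})}\Big)\cdots\Big(F_{n-1}^{(x_{n-1,n-1})}\cdots F_1^{(x_{n-1,1})}\Big),$$
and $F^x=0$ if some entry is negative. We call the brackets \emph{rows}. The underlying word is a reduced word for the longest element of the Weyl group.

In this word the letters $i-1$ and $i$ alternate, beginning and ending with $i-1$. Hence the reversed word differs from it only by exchanges of commuting letters. So $F^x$ read backwards equals $F^{x^*}$, where $x^*_{k,i}=x_{n-1+i-k,i}$. Let $H$ be the array $H_{k,i}=i$. Then $H^*=H$ and $|H|=L$.

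Let $W_m$ be the Weyl module of highest weight $m\rho$, with highest weight vector $v$. The monomial $F^{mH}$ carries $v$ through a sequence of extremal vectors to a lowest weight vector
$$v^-=F^{mH}v.$$
At each step of this sequence, the number $h$ in \eqref{cop} equals the exponent that is applied. We use the following standard facts.

\begin{enumerate}[(W1)]
\item There are injective morphisms $\iota:W_{m+m'}\to W_m\otimes W_{m'}$ with $\iota(v)=v\otimes v$ \cite[27.1.7]{L}. They are coassociative.
\item The space of morphisms $W_m\otimes W_m\to\mathbb C$ is spanned by a pairing $\varepsilon_m$ with $\varepsilon_m(v^-\otimes v)=1$. This follows from the universal property of Weyl modules.
\item The Steinberg module $W_{N-1}$ is simple, and is generated from $v$ by the $F_i$ alone \cite[35.4.4]{L}. In particular $\varepsilon_{N-1}$ is nondegenerate.
\item The element $F^{mH}$ equals the monomial of extremal exponents of $m\rho$ along any other reduced word of the longest element \cite[39.3.7]{L}. In particular, for every $i$ it can be written with leftmost factor $F_i^{(m)}$.
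\end{enumerate}

\begin{lemma}\label{string}
If $F^xv\in W_m$ is nonzero and has weight $-m\rho$, then $x=mH$.
\end{lemma}

\begin{proof}
Write $x_i=x_{n-1,i}$ and $x_0=0$. The vector $F_{i-1}^{(x_{i-1})}\cdots F_1^{(x_1)}v$ is killed by all $E_i^{(r)}$ with $r\geqslant 1$, and has $h=m+x_{i-1}$. Hence $x_i\leqslant m+x_{i-1}$. The letter $n-1$ occurs only once, so the weight forces $x_{n-1}=m(n-1)$. Therefore $x_i=mi$ for all $i$. The last row thus sends $v$ to an extremal vector, which is a highest weight vector of weight $m\rho$ for $U_q(\fsl_{n-1})$. We conclude by induction on $n$.
\end{proof}

By \eqref{cop} and Lemma \ref{string}, we have $\iota(v^-)=v^-\otimes v^-$. So nested copies of $\varepsilon_m$ and $\varepsilon_{m'}$ restrict to $\varepsilon_{m+m'}$.

\section{Quantum $\fsl_n$ spin networks}

\subsection{The vertex}

Let
$$\sigma=F^{(N-1)H}v\in W_{2N-2}.$$
This vector has weight zero. It plays the role that the Frobenius splitting plays for dual Weyl modules in \cite{KL}.

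\begin{lemma}
The vector $\sigma$ is nonzero and invariant.
\end{lemma}

\begin{proof}
In $\iota(\sigma)\in W_{N-1}\otimes W_{N-1}$ the coefficient of $v\otimes v^-$ is $1$, so $\sigma\neq0$. By (W4) and $F_iF_i^{(N-1)}=[N]F_i^{(N)}=0$, every $F_i$ kills $\sigma$. Under the identification $W_{N-1}\otimes W_{N-1}\cong\mathrm{End}(W_{N-1})$, the vector $\iota(\sigma)$ is therefore a weight-preserving map that commutes with all the $F_i$. By (W3) it is a scalar, hence invariant. Since $\iota$ is injective, $\sigma$ is invariant.
\end{proof}

The next two identities are the reason that no phases appear in our formula.

\begin{lemma}\label{two}
Let $\xi$ be a vector in any module.
\begin{enumerate}[(1)]
\item We have
$$\xi\otimes\sigma=\sum_{x+\tilde x=(N-1)H}F^{x}\big(F^{\tilde x^*}\xi\otimes v\big).$$
\item For the highest weight vector $v\in W_m$ and any array $x$,
$$(\id\otimes\varepsilon_m)\big(F^x(\xi\otimes v)\otimes v\big)=F^{x-mH}\xi.$$
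\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{inv} to the factors of $F^{(N-1)H}$ from left to right. The factors applied to $\xi$ accumulate in the reverse order. Consider a factor $F_i^{(r)}$. The vector $\eta$ to its right has weight $(N-1)\rho$ plus the corresponding extremal weight of $W_{N-1}$. So $h=N-1+r$, and each coefficient in \eqref{inv} is $(-1)^aq^{-aN}=1$.

For (2), expand by \eqref{cop}. By Lemma \ref{string}, the only term that survives the pairing is the one in which $F^{mH}$ acts on $v$. For this term $h=b$ at each step, so its coefficient is $1$.
\end{proof}

\subsection{The invariant}

Let $m$ be a coloring of a triangulation $G$ of the sphere. At a vertex with colors $m_1,\dots,m_d$ we place the invariant tensor $\iota(\sigma)\in W_{m_1}\otimes\dots\otimes W_{m_d}$. Along each edge $e$ we contract with $\varepsilon_{m_e}$. Edges of color $0$ have no effect. As usual when quantum dimensions vanish, one has to cut the diagram open before evaluating it; compare \cite{GPT}.

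\begin{definition}\label{defZ}
Choose two vertices $\infty$ and $o$ of a face of $G$. At these two vertices omit $\sigma$, keep the map $\iota$, and draw the two open legs into that face. The diagram is a morphism $W_{2N-2}\otimes W_{2N-2}\to\mathbb C$, with $\infty$ on the left. We define $Z_{n,N}(G,m)$ to be its value on $v^-\otimes v$.
\end{definition}

By (W2), the morphism equals $Z_{n,N}(G,m)\,\varepsilon_{2N-2}$. The same definition gives $1$ for the theta graph, so this is the unitary normalization.

The braiding sends each $\iota$ to a root of unity times another $\iota$, as one sees on $v\otimes v$. The twist acts on $W_m$ by a root of unity. Hence rotating a vertex, or reading an edge in the other direction, changes $Z_{n,N}$ only by a root of unity. So $|Z_{n,N}|$ does not depend on how the diagram is drawn.

To compare the different ways of cutting, put $W=W_{2N-2}$ and regard it as a submodule of $P=W_{N-1}\otimes W_{N-1}$.

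\begin{lemma}\label{cut}
If a morphism $\Psi:P\otimes P\to\mathbb C$ restricts to $z\,\varepsilon_{2N-2}$ on $W\otimes W$, then
$$\Psi(\sigma\otimes\,\cdot\,)=\Psi(\,\cdot\,\otimes\sigma)=z\,\varepsilon_{N-1}.$$
\end{lemma}

\begin{proof}
Let $\varepsilon_P$ be the nondegenerate pairing on $P$ given by two nested copies of $\varepsilon_{N-1}$. Write $\Psi=\varepsilon_P\circ(g\otimes\id)$ with $g\in\mathrm{End}(P)$. The map $g$ preserves the highest weight line, so it acts on $W$ by a scalar, which must be $z$. Thus $\Psi(\sigma\otimes\,\cdot\,)=z\,\varepsilon_P(\sigma\otimes\,\cdot\,)$. The morphism $\varepsilon_P(\sigma\otimes\,\cdot\,)$ is a multiple of $\varepsilon_{N-1}$, and evaluating at $v\otimes v^-$ shows that the multiple is $1$. The other equality is proved in the same way.
\end{proof}

\begin{proposition}
The number $|Z_{n,N}(G,m)|$ does not depend on the choice of the face, of $\infty$ and of $o$.
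\end{proposition}

\begin{proof}
Opening all three vertices of a face gives a morphism $\Phi:W^{\otimes3}\to\mathbb C$. The quotient $P^{\otimes3}/W^{\otimes3}$ is filtered by Weyl modules, and $\mathrm{Ext}^1$ from a Weyl module to $\mathbb C$ vanishes \cite{P,AST}. So $\Phi$ extends to $P^{\otimes3}$. Let $z_{12}$ and $z_{23}$ be the values obtained by leaving open the first two and the last two vertices. Lemma \ref{cut} gives
$$z_{12}\,\varepsilon_{N-1}=\Phi(\sigma\otimes\,\cdot\,\otimes\sigma)=z_{23}\,\varepsilon_{N-1}.$$
So all choices within one face agree up to a root of unity. Sliding the two open legs across the edge that joins $\infty$ and $o$ moves them into the adjacent face, again at the cost of a root of unity.
\end{proof}

\section{A state sum formula}

\subsection{Products of monomials}

The following identity is a form of the higher Serre relations; compare \cite[42.1.2]{L}. We need it also when $a+c-b$ is negative.

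\begin{lemma}\label{braid}
If $|i-j|=1$ and $a,b,c\geqslant0$, then
$$F_i^{(a)}F_j^{(b)}F_i^{(c)}=\sum_{p+r=b}\qbin{a+c-b}{c-p}F_j^{(p)}F_i^{(a+c)}F_j^{(r)}.$$
The identity remains true with $a-r$ in place of $c-p$.
\end{lemma}

\begin{proof}
It suffices to treat generic $q$. Put $Y=F_iF_j-qF_jF_i$. The Serre relations say that $F_iY=q^{-1}YF_i$ and $YF_j=q^{-1}F_jY$. By induction they give
$$F_i^{(a)}F_j^{(b)}=\sum_uq^{(a-u)(b-u)}F_j^{(b-u)}Y^{(u)}F_i^{(a-u)}.$$
Expand both sides of the claimed identity in this way. The coefficients of $F_j^{(b-u)}Y^{(u)}F_i^{(a+c-u)}$ agree if and only if
$$\qbin{A+B}{c}=\sum_pq^{(c-p)B-pA}\qbin{A}{c-p}\qbin{B}{p},\qquad A=a+c-b,\quad B=b-u.$$
This is the quantum Vandermonde identity, which holds for all integers $A$ and $B$ \cite[1.3.1]{L}. The second version follows by applying the anti-automorphism that reverses words.
\end{proof}

A \emph{move} is a replacement
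$$F_i^{(a)}F_{i-1}^{(b)}F_i^{(c)}\ \longrightarrow\ F_{i-1}^{(p)}F_i^{(a+c)}F_{i-1}^{(r)},\qquad p+r=b,\quad p,r\geqslant0.$$
For $i=1$ we require $b=p=r=0$ and omit the letters $F_0$. The \emph{labels} of the move are
$$s=a-r\quad\text{and}\quad t=c-p.$$
Its \emph{weight of type I} is $\sbin{s+t}{t}$, and its \emph{weight of type II} is $\sbin{s+t}{s}$.

Suppose that $F_i^{(c)}$ stands to the right of row $k\geqslant i$ of a monomial $F^x$. We commute it up to the letters $F_iF_{i-1}$ of that row and perform a move. The new letter $F_{i-1}^{(p)}$ commutes out of the row to the left, so it now stands to the right of row $k-1$. After $i$ moves the letter has been absorbed.

Absorbing in this way all the letters of $F^{x'}$, from left to right, turns $F^xF^{x'}$ into a monomial $F^y$. We call such a sequence of moves an \emph{insertion} from $(x,x')$ to $y$. It has $|H|=L$ moves. Row $k$ receives, in order, the \emph{chains} of letters $j,j-1,\dots,1$ for $j=1,\dots,k$. By Lemma \ref{braid}, for either type of weight,
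\begin{equation}\label{product}
F^xF^{x'}=\sum_{\text{insertions}}\ \Big(\prod_{\text{moves}}\text{weight}\Big)\,F^y.
\end{equation}

\begin{lemma}\label{ins}
\begin{enumerate}[(1)]
\item In every insertion, $\sum s=|x|$, $\sum t=|x'|$ and $|y|=|x|+|x'|$.
\item For $\kappa,\kappa'\geqslant0$, there is an insertion from $(\kappa H,\kappa'H)$ to $(\kappa+\kappa')H$ in which every move has labels $(s,t)=(\kappa,\kappa')$.
\item For each move, $s+t$ is a linear function of $y$ and of the labels of the later moves. The arrays $x$ and $x'$ are linear functions of $y$ and of all the labels. The coefficients of these functions depend only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The labels $t=c-p$ of the moves caused by one letter of $F^{x'}$ telescope to the exponent of that letter. Within a chain, the exponent $r$ of one move is the exponent $a$ of the next. So the labels $s=a-r$ of the $j$-th chain in row $k$ telescope to the exponent of $F_j$ in that row. Earlier chains have not touched this exponent, so it is $x_{k,j}$. Finally, moves preserve the sum of all the exponents.

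(2) Suppose that before the $j$-th chain the exponent of $F_i$ in a row is $i(\kappa+\kappa')$ for $i<j$ and $i\kappa$ for $i\geqslant j$. Suppose also that each incoming letter $F_i$ has exponent $i\kappa'$. For $i=j,\dots,1$ perform the move with
$$(a,b,c)=\big(i\kappa,\ (i-1)(\kappa+\kappa'),\ i\kappa'\big),\qquad (p,r)=\big((i-1)\kappa',\ (i-1)\kappa\big).$$
Its labels are $(\kappa,\kappa')$. The same suppositions then hold for the next chain and for the next row.

(3) Read the insertion backwards. The word after a move determines $p$, $r$ and $a+c$, and hence $s+t=a+c-p-r$. The labels then determine $a$, $b$ and $c$.
\end{proof}

\subsection{States}

Let $G$ be a triangulation with a coloring $m$, and let $o$ be a neighbor of the vertex $\infty$. The triangles not containing $\infty$ form a disc $D$. Fix a spanning tree $T$ as in Section \ref{poly}. Walk once around $T$, starting and ending at $o$ on the outside of $D$. Name the entry sides of each triangle so that the part of the walk behind $e_2$ comes before the part behind $e_1$. Choose for each triangle a type, I or II.

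\begin{definition}
A \emph{state} assigns to each triangle $\Delta$ of $D$ an insertion from $(x_\Delta,x'_\Delta)$ to $y_\Delta$. We write $x_\Delta$ and $x'_\Delta$ on the sides $e_1$ and $e_2$ of $\Delta$, and the zero array on the outer side of each edge of $\partial D$. We require:
\begin{enumerate}[(S1)]
\item If $e\in T$ carries $x$ and $\tilde x$ on its two sides, then $x+\tilde x^*=(N-1-m_e)H$.
\item If $e$ is the exit side of $\Delta$ and carries $\tilde x$ on its other side, then $y_\Delta=\tilde x+m_eH$.
\end{enumerate}
The \emph{weight} $w(\mathbf s)$ of a state $\mathbf s$ is the product of the weights of all its moves, each taken with the type of its triangle.
\end{definition}

All exponents in a state are non-negative. By (S1), (S2) and Lemma \ref{ins}(1), they are at most $CN$, where $C$ depends only on $G$ and $n$. In particular, the number of states is bounded by a polynomial in $N$.

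\begin{theorem}\label{statesum}
Up to a root of unity,
$$Z_{n,N}(G,m)=\sum_{\mathbf s}w(\mathbf s).$$
\end{theorem}

\begin{proof}
The walk around $T$ passes through corners $c_0,\dots,c_d$ of $T$, and consecutive corners are separated by one side of an edge of $T$. We attach each half-edge outside $T$ to the corner in which it lies. We attach the two halves of an edge of $T$ to the corners just before and just after the first passage along that edge. The edges of $G$ then become disjoint arcs above the row $\infty,c_0,\dots,c_d$. To each corner we associate the module $W_a$, where $a$ is the sum of the colors attached to it.

For arrays $x_1,\dots,x_d$, consider the following vector in the tensor product of the modules of $\infty,c_0,\dots,c_d$:
$$\langle x_1,\dots,x_d\rangle=F^{x_d}\Big(\cdots F^{x_2}\big(F^{x_1}(v^-\otimes v)\otimes v\big)\cdots\otimes v\Big)\otimes v.$$
The array $x_i$ sits between the corners $c_{i-1}$ and $c_i$. Every operation below is a morphism on some tensor factors, so it commutes with the monomials that act on a larger group of factors.

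\smallskip\noindent\emph{Step 1: the vertices.}
We start from $v^-\otimes v$ and grow $T$ from $o$, one leaf at a time. To add a leaf at a corner, we split the module of that corner by $\iota$ and place $\sigma$ between the two pieces. This replaces $\xi\otimes v$ by $(\xi\otimes v)\otimes\sigma\otimes v$. By Lemma \ref{two}(1), it inserts two consecutive arrays $\tilde x^*,x$ into the bracket, summed over $x+\tilde x=(N-1)H$. When all of $T$ has been grown, we have a sum of brackets, each with coefficient $1$, with one array on each side of each edge of $T$.

\smallskip\noindent\emph{Step 2: the edges of $D$.}
Suppose that an arc of color $m$ joins two adjacent corners, with the array $x_i$ between them. We split off a copy of $W_m$ from each of the two corners and apply $\varepsilon_m$. By Lemma \ref{two}(2), this replaces $x_i$ by $x_i-mH$. Doing so for the edges of $T$ gives condition (S1).

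Next we take the triangles in the order given by the dual tree, starting from its leaves. Once the two entry sides of $\Delta$ have been contracted, the corner between them has no arcs left, so its module is $W_0=\mathbb C$. The two neighboring monomials then multiply to $F^{x_\Delta}F^{x'_\Delta}$, which we expand by \eqref{product}. The exit side $e$ of $\Delta$ now joins adjacent corners, and contracting it replaces $y_\Delta$ by $y_\Delta-m_eH$. This is condition (S2).

\smallskip\noindent\emph{Step 3: the edges at $\infty$.}
There remains one array for each edge of $\partial D$, and only the arcs to $\infty$ are left. Since $\iota(v^-)=v^-\otimes v^-$, contracting the arc from $\infty$ to the first corner sends $v^-\otimes v$ to $v^-$. The first monomial then acts on $v^-$, and gives zero unless its array vanishes. We repeat this along $\partial D$. The result is $1$ if all the remaining arrays vanish, and $0$ otherwise. This proves the formula.
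\end{proof}

\section{Growth of the spin networks}

Let $Q$ be any convex ideal polyhedron with triangulation $G$, and let $m=m^{(N)}$ satisfy \eqref{lim}. Let $\ell_e$ be the Euclidean length of an edge $e$ of $D$. In a triangle $\Delta$, let $\alpha_\Delta$ and $\beta_\Delta$ be the angles opposite to $e_1$ and $e_2$. By the law of sines, the partial derivatives of $V$ at $(\alpha_\Delta,\beta_\Delta)$ are
$$a_\Delta=\log\frac{\ell_{e_3}}{\ell_{e_1}}\quad\text{and}\quad b_\Delta=\log\frac{\ell_{e_3}}{\ell_{e_2}}.$$
By concavity, the function
$$R_\Delta(\alpha,\beta)=V(\alpha_\Delta,\beta_\Delta)+a_\Delta(\alpha-\alpha_\Delta)+b_\Delta(\beta-\beta_\Delta)-V(\alpha,\beta)$$
is non-negative, and vanishes only at $(\alpha_\Delta,\beta_\Delta)$.

We call a state \emph{positive} if every move has $s,t\geqslant0$ and $s+t<N$. By Lemma \ref{estimate}, a positive state has positive weight. In sums over the moves of a state, $\Delta$ denotes the triangle of the move.

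\begin{proposition}\label{positive}
\begin{enumerate}[(1)]
\item For large $N$ there is a positive state $\mathbf s_0$ whose labels satisfy $\frac\pi N(s,t)\to(\alpha_\Delta,\beta_\Delta)$. For this state, $\frac\pi N\log w(\mathbf s_0)\to L\,\Vol(Q)$.
\item Uniformly over all states of nonzero weight,
\begin{equation}\label{key}
\frac\pi N\log|w(\mathbf s)|=L\,\Vol(Q)-\sum_{\mathrm{moves}}R_\Delta\Big(\frac{\pi\bar s}N,\frac{\pi\bar t}N\Big)+\frac\pi N\sum_{\mathrm{moves}}\big(a_\Delta(\bar s-s)+b_\Delta(\bar t-t)\big)+o(1).
\end{equation}
\item If $Z^+$ is the sum of the weights of the positive states, then $\frac\pi N\log Z^+\to L\,\Vol(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We look for integers $\kappa_{\Delta,e}$, one for each side $e$ of each triangle $\Delta$ of $D$, such that
\begin{equation}\label{kappa}
\sum_e\kappa_{\Delta,e}=N-1\quad\text{for each }\Delta,\qquad\sum_\Delta\kappa_{\Delta,e}=N-1-m_e\quad\text{for each }e.
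\end{equation}
Adding the coloring conditions at the $\nu$ vertices of $D$, and subtracting the one at $\infty$, gives $\sum_{e\subset D}m_e=(N-1)(\nu-1)$. By Euler's formula, the right-hand sides of the two families of equations in \eqref{kappa} therefore have the same total.

Start with integers nearest to $\frac N\pi$ times the angle of $\Delta$ opposite to $e$. By \eqref{lim}, they satisfy \eqref{kappa} up to errors $o(N)$. The incidence graph of triangles and edges is bipartite and connected, and the totals agree. So the errors can be removed by integer corrections of size $o(N)$ along a spanning tree of that graph.

In each triangle, take the insertion of Lemma \ref{ins}(2) with $\kappa=\kappa_{\Delta,e_1}$ and $\kappa'=\kappa_{\Delta,e_2}$. Conditions (S1) and (S2) follow from \eqref{kappa}. This state is positive for large $N$, and Lemma \ref{estimate} gives its weight.

(2) By Lemma \ref{ins}(1), in every state
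$$\sum_{\mathrm{moves}}(a_\Delta s+b_\Delta t)=\sum_\Delta\big(|y_\Delta|\log\ell_{e_3}-|x_\Delta|\log\ell_{e_1}-|x'_\Delta|\log\ell_{e_2}\big).$$
Collecting the terms of each edge of $D$ and using (S1) and (S2), we see that this equals
$$L\sum_{e\notin T}m_e\log\ell_e-L\sum_{e\in T}(N-1-m_e)\log\ell_e,$$
which does not depend on the state. Evaluating at $\mathbf s_0$, we get
$$\frac\pi N\sum_{\mathrm{moves}}(a_\Delta s+b_\Delta t)=L\sum_\Delta(a_\Delta\alpha_\Delta+b_\Delta\beta_\Delta)+o(1).$$
Now apply Lemma \ref{estimate} to each move, and express $V$ through $R_\Delta$. This gives \eqref{key}.

(3) In a positive state $\bar s=s$ and $\bar t=t$, so \eqref{key} gives $\frac\pi N\log w(\mathbf s)\leqslant L\,\Vol(Q)+o(1)$. The number of states is polynomial in $N$, and $Z^+\geqslant w(\mathbf s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the tree $T$ that makes $Q_0$ isosceles, and let $a_\Delta^0,b_\Delta^0$ be the numbers $a_\Delta,b_\Delta$ for $Q_0$. In each triangle, one of them is zero and the other is non-negative. Give $\Delta$ type I if $a^0_\Delta=0$, and type II otherwise. Fix $c>0$ such that all angles of the triangles of $Q_0$ exceed $2c$. We take $\epsilon<c$, so that all angles of the triangles of $Q$ exceed $c$.

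By Theorem \ref{statesum} and Proposition \ref{positive}(3), it suffices to show that the states that are not positive contribute exponentially less than $Z^+$. For $\delta>0$, call a state \emph{$\delta$-close} if every move satisfies
$$\Big|\frac{\pi\bar s}{N}-\alpha_\Delta\Big|<\delta\quad\text{and}\quad\Big|\frac{\pi\bar t}{N}-\beta_\Delta\Big|<\delta.$$
The proof has three steps.

\smallskip\noindent\emph{Step 1: for small $\delta$ and large $N$, every $\delta$-close state of nonzero weight is positive.}
Order all the moves as in the proof of Theorem \ref{statesum}. By Lemma \ref{ins}(3) and (S2), the sum $s+t$ at a move is a linear function of the coloring and of the labels of the later moves. Hence there is a constant $C_0=C_0(G,n)$ with the following property. If the labels of two states differ by at most $M$ at all later moves, then their values of $s+t$ at the given move differ by at most $C_0M$. Put $\delta=c/(2C_0+2)$, and take $N$ so large that $\mathbf s_0$ is $\delta$-close.

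Let $\mathbf s$ be a $\delta$-close state of nonzero weight. We show by descending induction on the moves that $s,t\geqslant0$ and $s+t<N$. Suppose that this holds at all later moves. There $s=\bar s$ and $t=\bar t$, so the labels of $\mathbf s$ and $\mathbf s_0$ differ by less than $2\delta N/\pi$. At the given move we therefore have
$$\Big|\frac{\pi(s+t)}{N}-(\alpha_\Delta+\beta_\Delta)\Big|<2C_0\delta+2\delta=c.$$
So $0<s+t<N$. A binomial coefficient with non-negative upper entry vanishes unless its lower entry lies between $0$ and the upper one. Hence $s,t\geqslant0$.

\smallskip\noindent\emph{Step 2: the second sum in \eqref{key} is almost non-positive.}
A move of type I with nonzero weight has $t\geqslant0$, so $\bar t\leqslant t$. In its triangle $a^0_\Delta=0$ and $b^0_\Delta\geqslant0$. The case of type II is symmetric. So at every move
$$a^0_\Delta(\bar s-s)+b^0_\Delta(\bar t-t)\leqslant0.$$
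The labels are $O(N)$, and $a_\Delta,b_\Delta$ are smooth functions of the angles. It follows that
$$\frac\pi N\sum_{\mathrm{moves}}\big(a_\Delta(\bar s-s)+b_\Delta(\bar t-t)\big)\leqslant C_1\epsilon,$$
where $C_1$ depends only on $Q_0$ and $n$.

\smallskip\noindent\emph{Step 3: the other states are negligible.}
By compactness, there is an $\eta=\eta(c,\delta)>0$ such that $R_\Delta(\alpha,\beta)\geqslant\eta$ whenever $|\alpha-\alpha_\Delta|\geqslant\delta$ or $|\beta-\beta_\Delta|\geqslant\delta$. Choose $\epsilon<c$ with $C_1\epsilon<\eta/2$. By Step 1, a state of nonzero weight that is not positive is not $\delta$-close. By \eqref{key} and Step 2, it satisfies
$$\frac\pi N\log|w(\mathbf s)|\leqslant L\,\Vol(Q)-\frac\eta2+o(1).$$
There are only polynomially many such states. Therefore $|Z_{n,N}(G,m^{(N)})|/Z^+\to1$, and \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
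Each state has $Lf$ moves. By Lemma \ref{estimate}, each weight has absolute value at most $\exp(\frac N\pi v_3+O(\log N))$, and the number of states is polynomial in $N$. This gives the bound. For a polygon made of $f$ equilateral triangles we have $\Vol(Q)=fv_3$, so Theorem \ref{main} shows that the leading term is attained.
\end{proof}

\section{Application to quantum $6j$-symbols}\label{app}

We first define the symbol $S_N$. Let $N$ be odd and $m=\frac{N-1}2$. Split each factor of $W_{N-1}^{\otimes3}$ into $W_m\otimes W_m$ by $\iota$, and pair neighboring pieces by $\varepsilon_m$. This gives a morphism $W_{N-1}^{\otimes3}\to\mathbb C$. Place it at the four vertices of a tetrahedron, and place $\iota(\sigma)\in W_{N-1}\otimes W_{N-1}$ on five of the six edges. Leaving the last edge cut open, we obtain a multiple $S_N\,\varepsilon_{N-1}$ of the pairing. The number $S_N$ is the renormalized $6j$-symbol with six Steinberg colors.

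The strands of color $m$ form the graph $O$ of the octahedron, with one vertex on each edge of the tetrahedron. Apply Lemma \ref{cut} to the diagram in which two edges of a face of the tetrahedron are cut open. It gives
\begin{equation}\label{SN}
|S_N|=|Z_{n,N}(O,m)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sixj}]
Part (1) is Theorem \ref{main} for a polygon $D$ that consists of a single tile in Example \ref{lattice}.

Now let $n=3$. An insertion that starts from
$$F_1^{(a)}F_2^{(b)}F_1^{(c)}\cdot F_1^{(a')}F_2^{(b')}F_1^{(c')}$$
is determined by a splitting $p+r=c+a'$, and ends at $F_1^{(a+p)}F_2^{(b+b')}F_1^{(r+c')}$. Its four moves have labels
\begin{equation}\label{four}
(c,a'),\qquad(b-r,\,b'-p),\qquad(r,c'),\qquad(a,p).
\end{equation}

For (2), let $m_1,m_2,m_3$ be the colors of the sides $e_1,e_2,e_3$ of the only triangle of $D$. The coloring conditions give $m_1+m_2+m_3=2N-2$. Put $\kappa=N-1-m_1$ and $\kappa'=N-1-m_2$, which are non-negative for large $N$. A state is an insertion from $(\kappa H,\kappa'H)$ to $m_3H=(\kappa+\kappa')H$. This forces $p=\kappa'$ and $r=\kappa$, so there is exactly one state, and
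$$\big|Z_{3,N}(G,m)\big|=\qbin{m_3}{N-1-m_2}^4.$$
Lemma \ref{estimate} now gives \eqref{growth} with $L=4$.

For (3), the regular ideal octahedron projects to a square cut into four triangles by its center. Let $T$ consist of the four edges at the center. Then every exit side lies on $\partial D$, so $y_\Delta=mH$ in every triangle. In the notation above,
$$a+p=m,\qquad b+b'=2m,\qquad r+c'=m.$$
Hence $0\leqslant p,r\leqslant m$. The sums $s+t$ of the four moves in \eqref{four} are
$$p+r,\qquad 2m-p-r,\qquad m,\qquad m,$$
and all of them lie between $0$ and $2m=N-1$. So every state of nonzero weight is positive. By Theorem \ref{statesum} and \eqref{SN}, we get $|S_N|=Z^+$. Proposition \ref{positive}(3) gives the limit $4v_8$.
\end{proof}

\section{Further problems}\label{further}

\begin{problem}
Prove \eqref{growth} for every convex ideal polyhedron.
\end{problem}

By Theorem \ref{statesum} and Proposition \ref{positive}(3), the positive states always grow at the predicted rate. What is missing is control of the remaining states, whose weights may have either sign. Away from the isosceles polyhedra, the second sum in \eqref{key} has no evident sign, and a proof may have to use cancellation among these states. The first case to consider is the regular ideal octahedron for $n\geqslant4$.

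\begin{problem}
Find the analogue of Theorem \ref{main} for the semisimple $\fsl_n$ theories and for links. It is natural to expect that the Turaev--Viro invariants at $q=e^{n\pi\sqrt{-1}/r}$, with $r$ prime to $n$, and the renormalized invariants of links colored by the Steinberg module, both detect $\frac{n^3-n}{6}$ times the hyperbolic volume.
\end{problem}

\end{document}
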